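\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\oo}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Dimension of the variety of constant $R$-matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The variety of all solutions to the constant quantum Yang--Baxter equation on an $n$-dimensional complex space, singular solutions included, is shown to have dimension $n^4/4+O(n^{19/5})$. After a small proportion of the matrix entries is fixed, the tangent space to an arbitrary component is degenerated to a pattern of entries on which both sides of the equation vanish term by term. The largest density of such a pattern is proved to be $1/4$. Consequently, explicit linear spaces of solutions carry asymptotically the maximal number of parameters.
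\end{abstract}

\section{Introduction}

The constant quantum Yang--Baxter equation
\begin{equation}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R\in\End(V\oo V),\quad V=\CC^n,
\label{YB}
\end{equation}
is a system of $n^6$ cubic equations in $n^4$ unknowns. Its solutions form an affine variety $\cR_n$. A complete list of them is available for $n=2$ \cite{H}. For larger $n$ there are classifications under an ansatz, such as charge conservation \cite{MR,HMR}, and there are families with $O(n^2)$ parameters coming from quantum groups \cite{R,ESS}. The problem of determining the structure of the whole variety was raised by Gerstenhaber and Giaquinto \cite{GG}. As far as we know, even the leading term of its dimension has not been found.

Here we prove that
$$
\dim\cR_n=\tfrac14\,n^4+O(n^{19/5}).
$$
No ansatz is imposed, and $R$ need not be invertible. The closest earlier results concern the quadratic equations on the structure constants of an algebra. The varieties of $n$-dimensional Lie, commutative associative and associative algebras have dimensions asymptotic to $\frac2{27}n^3$, $\frac2{27}n^3$ and $\frac4{27}n^3$ \cite{N,P}. Those proofs follow the enumeration of $p$-groups by Higman and Sims \cite{Hi,S}, from which we take the idea of fixing a negligible part of the unknowns. Their arguments with generated subalgebras are replaced below by a version, for transcendence degrees, of the pinning lemma of information theory \cite{M,RT}.

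Sec.~2 introduces patterns of matrix entries and gives the lower bound. In Sec.~3 the upper bound is obtained for the linear spaces of solutions defined by monotone patterns, which is a combinatorial problem. An arbitrary component of $\cR_n$ is reduced to that case in Sec.~4. Some remaining questions are listed at the end.

\section{Patterns of matrix entries}

We use the braid form of (\ref{YB}), namely $X_{12}X_{23}X_{12}=X_{23}X_{12}X_{23}$, where $X$ is $R$ followed by the permutation of the tensor factors. Write $X(e_a\oo e_b)=\sum X_{ab}^{cd}\,e_c\oo e_d$, and call $a,b$ the inputs and $c,d$ the outputs of the entry. For any three operators one has
\begin{align}
(X''_{12}X'_{23}X_{12})_{i_1i_2i_3}^{i_4i_5i_6}&=\sum_{p,q,r}X_{i_1i_2}^{pq}\,(X')_{qi_3}^{ri_6}\,(X'')_{pr}^{i_4i_5},
\label{left}\\
(X''_{23}X'_{12}X_{23})_{i_1i_2i_3}^{i_4i_5i_6}&=\sum_{p,q,r}X_{i_2i_3}^{pq}\,(X')_{i_1p}^{i_4r}\,(X'')_{rq}^{i_5i_6}.
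\label{right}
\end{align}

A \emph{pattern} is a set $E$ of quadruples $(a,b;c,d)$ of indices from $\{1,\dots,n\}$. Its projections to the pairs $(a,b)$, $(c,d)$, $(a,c)$ and $(b,d)$ are binary relations, denoted respectively by $I$, $O$, $L$ and $M$. We call $E$ \emph{admissible} if there are no indices $p,q,r$, distinct or not, satisfying either of the conditions
\begin{align}
&O(p,q),\quad L(q,r),\quad I(p,r);
\label{A1}\\
&O(p,q),\quad M(p,r),\quad I(r,q).
\label{A2}
\end{align}
If the non-zero entries of $X$ lie in an admissible pattern, then every term on both sides of the braid equation vanishes. Such a pattern therefore gives a linear space of solutions of dimension $\#E$. Two examples are
$$
\{a>m,\ d\le m\}\qquad\text{and}\qquad\{\max(a,b)>m,\ \max(c,d)\le m\}.
$$
They have $m(n-m)n^2$ and $m^2(n^2-m^2)$ elements. The first one corresponds to $R\in\mathcal{A}\oo\End V$, where $\mathcal{A}$ consists of the operators which kill $e_1,\dots,e_m$ and take values in their span. Putting $m=\lfloor n/2\rfloor$ we get
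\begin{equation}
\dim\cR_n\ge n^2\lfloor n^2/4\rfloor.
\label{lower}
\end{equation}
The second example gives the same leading term for $m=\lfloor n/\sqrt2\rfloor$.

A pattern is \emph{monotone} if it is closed under increasing an input and under decreasing an output. Monotonicity and admissibility are preserved by two involutions. The \emph{reflection} $(a,b;c,d)\mapsto(b,a;d,c)$ transposes $I$ and $O$, interchanges $L$ with $M$, and interchanges (\ref{A1}) with (\ref{A2}). The \emph{duality} is $(a,b;c,d)\mapsto(c^*,d^*;a^*,b^*)$, where $i^*=n+1-i$.

\section{The bound for monotone patterns}

Let $E$ be non-empty, monotone and admissible. In this section $|\cdot|$ is the uniform probability measure on indices or on tuples of indices, and $x_+=\max(x,0)$. Put an index $v$ in one of the four positions of a quadruple and fill the other three independently at random. The sum, over the four positions, of the probabilities of obtaining an element of $E$ is denoted by $\deg v$. At most $n^3\deg v$ elements of $E$ contain $v$. We are going to find an index with
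\begin{equation}
\deg v\le1+\frac1{2n}.
\label{goal}
\end{equation}

Suppose first that $O(v,v)$ and $I(v,v)$ hold for some $v$. By (\ref{A1}) the sets $\{b:I(v,b)\}$ and $\{c:L(v,c)\}$ are disjoint, so the position $a=v$ contributes at most $1/4$. By (\ref{A2}) the sets $\{c:O(c,v)\}$ and $\{b:M(b,v)\}$ are disjoint, so the same is true of $d=v$. Reflection takes care of the other two positions, and $\deg v\le1$.

We may therefore assume that
$$
t=\max\{i:O(i,i)\}\ <\ u=\min\{i:I(i,i)\}.
$$
Duality interchanges $u-1$ and $n-t$, whose sum is at least $n$. So we may also assume $u-1\ge n/2$. Put $\theta=\max(t,\lceil n/2\rceil)<u$. Call an index \emph{low} if it is at most $\theta$ and \emph{high} otherwise, and put
$$
l=\theta/n,\qquad h=1-l>0,\qquad \ka=l-h\ge0.
$$
By monotonicity, $I$ contains no pair of low indices and $O$ contains no pair of high ones. To an index $v$ we attach the sets
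$$
\cB=\{b:I(v,b)\},\qquad\cC=\{c:O(c,v)\},\qquad\Lambda=\{c:L(v,c)\},
$$
and the number $\gamma=|\cC|$. A prime denotes the reflected object, so that $\cB'=\{a:I(a,v)\}$, $\cC'=\{d:O(v,d)\}$ and $\Lambda'=\{d:M(v,d)\}$.

\medskip
\noindent\emph{The case $\theta=t$, $|O|\le1/2$.} Take $v=n$. Then $\gamma,\gamma'\le|O|\le1/2$. Let $N$ be the set of indices which never occur as a first input, and $N'$ the set of those which never occur as a second input. Thus $i\in N$ exactly when $I(i,n)$ fails. Put $\nu=|N|$ and $\nu'=|N'|$.

For fixed $b$, the probability of $(n,b;c,d)\in E$ is at most $1/2$, and it is zero for $b\in N'$. For $b\in\cC$ it is at most $\nu$, because $O(b,n)$ and $M(b,d)$ force $d\in N$ by (\ref{A2}). Hence the position $a=n$ contributes at most
$$
\tfrac12(1-\nu')-(\gamma-\nu')_+(\tfrac12-\nu)_+,
$$
and by reflection the position $b=n$ contributes at most $\frac12(1-\nu)$.

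If $(a,b;c,n)\in E$, then (\ref{A2}) shows that $O(b,q)$ implies $q\in N'$. In particular $O(b,b)$ fails, so $b$ is high, and also $\cC'\subset N'$. Thus the position $d=n$ contributes at most $\gamma/2$, and it contributes nothing unless $\gamma'\le\nu'$. Likewise the position $c=n$ contributes at most $\gamma'/2$, and nothing unless $\gamma\le\nu$. If both contribute, then $\deg n\le1$. Otherwise we may suppose, by reflection, that $c=n$ contributes nothing, and then
$$
\deg n\le1-\tfrac12\nu+(\gamma-\nu')_+\,\nu\le1.
$$

\medskip
\noindent\emph{An estimate near the threshold.} In the remaining cases we choose
$$
v=\theta\ \text{ if }\theta>t,\qquad v=t+1\ \text{ if }\theta=t<u-1,\qquad v=t\ \text{ if }\theta=t=u-1.
$$
The sets $\cB$ and $\cB'$ then consist of high indices. Call $\cC$ \emph{long} if it contains a high index and \emph{short} otherwise, and similarly for $\cC'$. With the first two choices $O(v,v)$ fails, so both sets are short. With the third choice both contain all low indices, and $I$ contains all pairs of high indices. Hence, by (\ref{A1}), $\Lambda$ consists of low indices whenever $\cC$ is long.

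Let $x,x'$ be random high indices and $y,y'$ random low ones, all uniform and independent. Consider the events
$$
\begin{array}{ll}
Z:\ I(y,x'),\ L(y,y'),\ x'\notin\Lambda;\qquad & Z':\ I(x,y'),\ M(y',y),\ x\notin\Lambda';\\[2pt]
Y:\ L(x',x),\ x\in\cC; & Y':\ M(x,x'),\ x'\in\cC';\\[2pt]
F:\ x\in\Lambda,\ O(x,y),\ x'\in\cB; & F':\ x'\in\Lambda',\ O(y',x'),\ x\in\cB'.
\end{array}
$$
In formulas the same letters stand for their probabilities. Put also
$$
o=\Pr[O(y',x')],\quad o'=\Pr[O(x,y)],\quad\beta=\Pr[x\in\cB],
$$
$$
\la=\Pr[x\in\Lambda],\quad\la'=\Pr[x\in\Lambda'].
$$

The joint contribution of the positions $a=v$ and $d=v$ is $\frac1n\sum_z(\alpha(z)+\delta(z))$, where
$$
\alpha(z)=|\{(b,d):(v,b;z,d)\in E\}|,\qquad\delta(z)=|\{(a,c):(a,z;c,v)\in E\}|.
$$
With $O_z=\{d:O(z,d)\}$ and $I_z=\{a:I(a,z)\}$ we have $\alpha(z)\le|\cB||O_z|$ and $\delta(z)\le\gamma|I_z|$. Moreover, $\alpha(z)>0$ implies $z\in\Lambda$, and admissibility gives
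\begin{equation}
z\in\Lambda\ \Rightarrow\ I_z\cap\cC=\emptyset,\qquad\qquad\delta(z)>0\ \Rightarrow\ O_z\cap\cB=\emptyset.
\label{disj}
\end{equation}

Let $z$ be low, and let $e\le h$ be the measure of the high part of $O_z$. Note that $|I_z|\le h\le1/2$. If both $\alpha(z)$ and $\delta(z)$ are positive, then (\ref{disj}) gives $\alpha(z)\le(h-e)(l+e)\le hl-\ka e$ and $\delta(z)\le|I_z|(1-|I_z|)\le hl$. If one of them vanishes, the other is at most $h=2hl-\ka h$. In either case $\alpha(z)+\delta(z)\le2hl-\ka e$. So the low indices $z$ contribute at most $2hl^2-\ka hl\,o$.

Now let $z$ run over the high indices. The terms $\alpha(z)$ contribute at most $h^2lF$. For the terms $\delta(z)$ suppose first that $\cC$ is long. Then a low $a$ forces a low $c$, since $L(a,c)$ implies $c\in\Lambda$. The three remaining types of the pair $(a,c)$ contribute at most $h^2l+h^3Y+hl^2Z$. If $\cC$ is short, then $\delta(z)\le\gamma(1-\gamma)$ for $z\in\Lambda$ by (\ref{disj}), and the contribution is at most
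$$
h\bigl(\la\gamma(1-\gamma)+(1-\la)h\gamma\bigr)+hl^2Z=h^2l+h(l-\gamma)(\la\gamma-h)+hl^2Z.
$$
Put $\ve=(l-\gamma)(\la\gamma-h)_+/l$ for short $\cC$, and $\ve=0$ for long $\cC$. If $\ve>0$ then $h<\gamma<l$, so that $l-\gamma<\ka$. Therefore in all cases
\begin{equation}
\ve\le\ka\,(\la-h/l)_+.
\label{eps}
\end{equation}

Add the reflected estimates and use the identity $6hl^2+2h^2l=1+2\ka(\frac12-l^2)$. The result is
\begin{gather}
\deg v\le1+2\ka(\tfrac12-l^2)+hl\,\bigl(W-\ka(o+o')\bigr),
\label{main}\\
W=-l\Delta+h(F+F')+\frac{h^2}{l}(Y+Y')+\ve+\ve',\qquad\Delta=2-Z-Z'.
\notag
\end{gather}
If $\cC$ and $\cC'$ are both short, then $Y=Y'=0$. Since $Z\le1-\la$ and $F\le\la$, we then have
\begin{equation}
W\le-\ka(\la+\la')+\ve+\ve'\le0.
\label{short}
\end{equation}
For $\theta>t$ both sets are short and $\ka\le1/n$, so (\ref{main}) and (\ref{short}) prove (\ref{goal}).

\medskip
\noindent\emph{The case $\theta=t$, $|O|>1/2$.} Now $|O|=l^2+hl(o+o')$. Hence
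$$
o+o'\ge\omega:=\frac{(\frac12-l^2)_+}{hl},\qquad\text{and}\qquad\omega\le\frac hl\le2h\le1,
$$
where $\omega\le h/l$ follows from $l^2+h^2\ge1/2$. In view of (\ref{main}), the bound $\deg v\le1$ will follow from
\begin{equation}
W\le-\ka\omega.
\label{need}
\end{equation}

If $Z$ and $Z'$ both hold, then $O(x,y)$ fails by (\ref{A1}) and $O(y',x')$ fails by (\ref{A2}). Besides, $x\notin\Lambda'$ and $x'\notin\Lambda$. The pairs $(x,y)$ and $(x',y')$ are independent, so $\Pr[Z\cap Z']\le(1-s)(1-s')$ whenever
\begin{equation}
0\le s\le\max(o,\la),\qquad0\le s'\le\max(o',\la').
\label{range}
\end{equation}
Also $\Pr[Z\cup Z']\le1-\la\la'$. For all $s,s'$ in the range (\ref{range}) we obtain
\begin{equation}
\Delta\ge s+s'-ss'+\la\la'.
\label{Delta}
\end{equation}

Suppose that $\cC$ and $\cC'$ are both short. If $\la+\la'\ge\omega$, then $\ve+\ve'\le\ka(\la+\la'-\omega)$ by (\ref{eps}), and (\ref{need}) follows from (\ref{short}). If $\mu=\omega-\la-\la'>0$, then $\ve=\ve'=0$, and we can choose $s\ge\la$ and $s'\ge\la'$ with $s+s'=\omega$. Then $ss'-\la\la'\le\omega\mu$, so $\Delta\ge\omega-\omega\mu$ and
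$$
W\le-l(\omega-\omega\mu)+h(\omega-\mu)=-\ka\omega+\mu(l\omega-h)\le-\ka\omega.
$$

By reflection it remains to consider a long $\cC'$. Then $v=t$ is the largest low index, and $F'=\ve'=0$. Also $\ve=0$, because $\gamma=l$ if $\cC$ is short. We need the inequality
\begin{equation}
Z+Z'+Y+Y'+F\le2,
\label{two}
\end{equation}
and distinguish three situations. In the last one we first show that $F$ can be dropped.

(a) \emph{$\cC$ is long too.} Then $F=0$. Fix $y,y'$ and high indices $\xi\le\eta$, and let $(x,x')$ take the two values $(\xi,\eta)$ and $(\eta,\xi)$. It suffices to show that the events $Z,Z',Y,Y'$ occur at most four times in total. By monotonicity, if $Z$ occurs then $I(y,\eta)$ holds, and if it occurs twice then $I(y,\xi)$ holds. If $Y$ occurs then $L(\eta,\xi)$ holds and $\xi\in\cC$, and if it occurs twice then $L(\xi,\eta)$ holds and $\eta\in\cC$. The reflected statements hold for $Z'$ and $Y'$.

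Suppose that $Y,Z,Z'$ all occur. If $Y$ or $Z'$ occurred twice, some $p\in\{\xi,\eta\}$ would satisfy $O(p,y)$, $L(y,y')$, $I(p,y')$, which is excluded by (\ref{A1}). Suppose next that $Y,Y',Z$ all occur. If $Y$ occurred twice, we would have $O(y,\xi)$, $L(\xi,\eta)$, $I(y,\eta)$. If both $Y'$ and $Z$ occurred twice, we would have $O(y,\eta)$, $L(\eta,\xi)$, $I(y,\xi)$. These are excluded as well. Together with their reflections, these facts show that among any three occurring events at most one occurs twice, and that if all four occur then each occurs once. This proves (\ref{two}).

(b) \emph{$\cC$ is short and $\cC'\cap\cB=\emptyset$.} Then $Y=0$ and $Y'\le1-\beta$. Put $\zeta=\Pr[L(y,y')]$ and $\iota=\Pr[I(x,y')]$. We have $Z\le\beta\zeta$, since $I(y,x')$ implies $x'\in\cB$. Also $F\le\beta o'$ and $Z'\le\iota$. Finally $o'+\zeta+\iota\le2$ by (\ref{A1}). So the left side of (\ref{two}) is at most
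$$
\beta(2-\iota)+\iota+1-\beta=1+\beta+\iota(1-\beta)\le2.
$$

(c) \emph{$\cC$ is short and $\cC'\cap\cB\ne\emptyset$.} For every low $z$ the set $O_z$ contains $\cC'$, so $\delta(z)=0$ by (\ref{disj}). Since $O(v,v)$ holds, $\Lambda\cap\cB=\emptyset$ by (\ref{A1}). Hence $\alpha(z)\le h\beta\le h-h\la$. This improves our estimate for the low indices by $hl\la\ge h^2lF$. Thus (\ref{main}) remains true with $F$ replaced by $0$, and we make this replacement from now on. Then (\ref{two}) holds, because $Y=0$, while $Y'$ implies $O(y',x')$ and so is incompatible with $Z\cap Z'$.

In all three situations (\ref{two}) gives $Y+Y'\le\Delta-F$, whence
$$
W\le-\frac\ka l\,(\Delta-hF).
$$
We have $F\le\min(\la,o')$. Also $F\le\beta\la\le1/4$, as $\Lambda\cap\cB=\emptyset$. So one can take $s,s'\ge F$ in the range (\ref{range}) with the sum $\sigma=\max(\omega,2F)\le1$. By (\ref{Delta}),
$$
\Delta-hF\ge\sigma\Bigl(1-\frac\sigma4-\frac h2\Bigr)\ge\omega\Bigl(1-\frac\omega4-\frac h2\Bigr)\ge l\omega.
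$$
The second inequality holds because the function of $\sigma$ increases on $[0,1]$, and the third because $\omega\le2h$. This proves (\ref{need}), and (\ref{goal}) is established in every case.

\medskip
Deleting $v$ and all quadruples containing it removes at most $n^3+n^2/2$ elements of $E$, and leaves a monotone admissible pattern on $n-1$ indices. Induction on $n$ now yields

\begin{prop}
A monotone admissible pattern on $n$ indices has at most
$$
\sum_{m=1}^n\Bigl(m^3+\frac{m^2}2\Bigr)=\frac{n^4}4+O(n^3)
$$
elements.
\end{prop}

\section{The bound for an arbitrary component}

Let $\cX$ be an irreducible component of $\cR_n$. We assume that $n$ is large and put
\begin{equation}
k=\lceil n^{2/5}\rceil,\qquad J=\lfloor32n^2/k^4\rfloor+1,\qquad D=4k^2n^2/J,\qquad w=18k^2+12.
\label{param}
\end{equation}
Thus $8D<k^6$ and $w\le n$.

For linear maps $\varphi,\psi$ defined on $\End(V\oo V)$ put
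$$
H(\varphi\,|\,\psi)=\dim\,(\varphi,\psi)(\cX)-\dim\psi(\cX).
$$
This is the transcendence degree of the coordinates of $\varphi$, regarded as functions on $\cX$, over the field generated by the coordinates of $\psi$. So it does not increase when $\psi$ is enlarged, and it obeys the chain rule
$$
H(\varphi_1,\varphi_2\,|\,\psi)=H(\varphi_1\,|\,\psi)+H(\varphi_2\,|\,\psi,\varphi_1).
$$
The dimension of an image is the maximal rank of the map on the tangent spaces at smooth points of $\cX$. Hence, when the maps depend polynomially on parameters, $H$ is constant on a dense open set of parameters.

\medskip
\noindent\emph{Fixing a small part of the entries.} A \emph{frame} is a pair $S=(f,g)$ of linear maps $f\colon\CC^k\to V$ and $g\colon V\to\CC^k$. Its \emph{slice} is the linear map
$$
\pi_S(X)=\bigl(X(f\oo1),\ X(1\oo f),\ (g\oo1)X,\ (1\oo g)X\bigr),
$$
which has $4kn^3$ coordinates. Two frames $S=(f,g)$ and $S'=(f',g')$ define four \emph{blocks} $\varphi^m_{SS'}$, $m=1,\dots,4$. They send $X$ to
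$$
X(f\oo f'),\qquad(1\oo g')X(1\oo f),\qquad(g'\oo1)X(f\oo1),\qquad(g\oo g')X.
$$
A block has $k^2n^2$ coordinates, and it is determined by $\pi_S$ as well as by $\pi_{S'}$.

Given six frames $S_i=(f_i,g_i)$, compose the braid equation with $f_1\oo f_2\oo f_3$ on the right and with $g_4\oo g_5\oo g_6$ on the left. By (\ref{left}) and (\ref{right}), it takes the form
\begin{equation}
\tau(\varphi_1X,\varphi_2X,\varphi_3X)=\tilde\tau(\psi_1X,\psi_2X,\psi_3X).
\label{sampled}
\end{equation}
Here $\tau$ and $\tilde\tau$ are trilinear maps with $k^6$ coordinates, and
\begin{align*}
\varphi&=(\varphi_1,\varphi_2,\varphi_3)=(\varphi^1_{S_1S_2},\ \varphi^2_{S_3S_6},\ \varphi^4_{S_4S_5}),\\
\psi&=(\psi_1,\psi_2,\psi_3)=(\varphi^1_{S_2S_3},\ \varphi^3_{S_1S_4},\ \varphi^4_{S_5S_6}).
\end{align*}
The six blocks use six different pairs of frames. Therefore, whichever block is singled out, the other five are determined by the slices of the four frames which it does not use.

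Let $H_m(j)$ be the value of $H(\varphi^m_{SS'}\,|\,\pi_{T_1},\dots,\pi_{T_j})$ for generic frames $S,S',T_1,\dots,T_j$. It lies between $0$ and $k^2n^2$ and does not increase with $j$. So for some $j\in\{0,4,\dots,4(J-1)\}$ we have
$$
\sum_{m=1}^4\bigl(H_m(j)-H_m(j+4)\bigr)\le D.
$$
Fix this $j$ and generic frames $T_1,\dots,T_j$, and put $\pi=(\pi_{T_1},\dots,\pi_{T_j})$. For generic $\mathbf S=(S_1,\dots,S_6)$ the chain rule and the preceding paragraph give
\begin{equation}
H(\varphi\,|\,\pi,\psi)\ \ge\sum_{m=1,2,4}H_m(j+4)\ \ge\ \sum_{i=1}^3H(\varphi_i\,|\,\pi)-D.
\label{pin}
\end{equation}
The same bound holds with $\varphi$ and $\psi$ interchanged, the types of blocks then being $m=1,3,4$.

Consider the pairs $(X_0,\mathbf S)$ in which $X_0$ is a smooth point of $\cX$ and all the maps
$$
\pi,\quad(\pi,\varphi_i),\quad(\pi,\psi_i),\quad(\pi,\varphi),\quad(\pi,\psi),\quad(\pi,\varphi,\psi)
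$$
have their generic ranks on the tangent space at $X_0$. These pairs form a dense open set. Fix a point $X_0$ occurring in one of them; it then occurs together with a dense open set of tuples $\mathbf S$. Near $X_0$ the fibre of $\pi|_{\cX}$ is a manifold. Its tangent space $\cT\subset\End(V\oo V)$ does not depend on $\mathbf S$, and
\begin{equation}
\dim\cT\ge\dim\cX-16Jkn^3.
\label{T}
\end{equation}

\medskip
\noindent\emph{Passing to the tangent space.} Take a generic $\mathbf S$. By the constant rank theorem, $\varphi_i$ maps the germ of the fibre at $X_0$ onto a manifold germ $\mathcal{M}_i$ of dimension $H(\varphi_i\,|\,\pi)$, with tangent space $\varphi_i(\cT)$. The part of the fibre on which $\psi=\psi(X_0)$ is mapped by $\varphi$ onto a manifold germ $\mathcal{N}\subset\mathcal{M}_1\times\mathcal{M}_2\times\mathcal{M}_3$. It has codimension at most $D$ by (\ref{pin}), and $\tau$ is constant on it by (\ref{sampled}).

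We now use a geometric analogue of the repeated Cauchy--Schwarz argument of \cite{G}. In $\mathcal{M}_1^2\times\mathcal{M}_2^2\times\mathcal{M}_3^2$ consider the points $(m_i^0,m_i^1)_{i=1,2,3}$ for which all eight triples $(m_1^{a},m_2^{b},m_3^{c})$, $a,b,c\in\{0,1\}$, lie in $\mathcal{N}$. This analytic germ contains the base point and is given by at most $8D$ equations, so its codimension is at most $8D$. The alternating sum of $\tau$ over the eight triples shows that on this germ
$$
\tau(m_1^1-m_1^0,\ m_2^1-m_2^0,\ m_3^1-m_3^0)=0.
$$
The Taylor expansions of these equations have no terms of degree less than three. Their cubic terms are given by the same formula on the tangent spaces, and they vanish on the tangent cone of the germ. A germ and its tangent cone have equal dimensions. Hence the zero set of $\tau$ in $\varphi_1(\cT)\times\varphi_2(\cT)\times\varphi_3(\cT)$ has codimension at most $8D$. Equivalently,
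\begin{equation}
\operatorname{codim}\,\{(X,X',X'')\in\cT^3:\ \tau(\varphi_1X,\varphi_2X',\varphi_3X'')=0\}\le8D,
\label{codim}
\end{equation}
where the codimension is that of a largest component. The left side is a geometric rank in the sense of \cite{KMZ}. The same argument proves (\ref{codim}) for $\tilde\tau$ and the $\psi_i$.

The dimension of a cone defined by homogeneous equations is upper semicontinuous in their coefficients. So (\ref{codim}) is a closed condition on the pair $(\cT,\mathbf S)$, and for our $\cT$ it holds for \emph{all} $\mathbf S$. The subspaces of dimension $\dim\cT$ which satisfy both versions of (\ref{codim}) for all $\mathbf S$ form a non-empty closed $GL(V)$-invariant subset of the Grassmannian. By the Borel fixed point theorem, a connected solvable linear algebraic group acting on a non-empty projective variety has a fixed point. As was done for spaces of nilpotent matrices in \cite{DKK}, we may thus replace $\cT$ by a subspace of the same dimension which satisfies (\ref{codim}) in both versions and is stable under the upper triangular group.

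\medskip
\noindent\emph{The pattern of $\cT$.} Let $E_0$ be the set of quadruples of four distinct indices at which some element of $\cT$ has a non-zero entry. Then
\begin{equation}
\dim\cT\le\#E_0+6n^3.
\label{E0}
\end{equation}
The space $\cT$ is a sum of weight spaces of the diagonal torus. So for each $(a,b;c,d)\in E_0$ it contains a weight vector whose entry at $(a,b;c,d)$ is $1$. The other non-zero entries of this vector can only be at $(b,a;c,d)$, $(a,b;d,c)$ and $(b,a;d,c)$. Acting on it by an upper triangular matrix unit, we can replace one input by a larger index, or one output by a smaller index, provided that the new index differs from $a,b,c,d$. Thus $E_0$ is closed under such replacements.

Let $E$ be the set of quadruples $(a,b;c,d)$ for which there is a \emph{witness} $(a_0,b_0;c_0,d_0)\in E_0$ with
$$
a\ge a_0+w,\qquad b\ge b_0+w,\qquad c\le c_0-w,\qquad d\le d_0-w.
$$
This pattern is monotone. Shifting the elements of $E_0$ by $(w,w;-w,-w)$ gives
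\begin{equation}
\#E_0\le\#E+4wn^3.
\label{E}
\end{equation}

Let us show that $E$ is admissible. Suppose that (\ref{A1}) has a solution, so that $E$ contains quadruples
$$
(i_1,i_2;p,q),\qquad(q,i_3;r,i_6),\qquad(p,r;i_4,i_5).
$$
Choose witnesses for the three of them. There are at least $w=9\cdot2k^2+12$ indices at distance less than $w$ from any given index. Hence we can choose nine pairwise disjoint sets $A_1,\dots,A_9$ which avoid the indices of the witnesses and lie at distance less than $w$ from $i_1,\dots,i_6,p,q,r$, respectively. We take the first six of size $k$ and the last three of size $2k^2$. Every quadruple in the boxes
$$
A_1\times A_2\times A_7\times A_8,\qquad A_8\times A_3\times A_9\times A_6,\qquad A_7\times A_9\times A_4\times A_5
$$
is obtained from a witness by four of the above replacements, and so belongs to $E_0$. Choose a weight vector for each of these quadruples. Let $\mathcal{U},\mathcal{U}',\mathcal{U}''\subset\cT$ be the spans of the vectors belonging to the three boxes. The entries in a box are independent coordinates on the corresponding span.

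Let $S_i$ consist of the inclusion of, and the projection onto, the coordinate subspace of $A_i$. Restrict the cone in (\ref{codim}) to $\mathcal{U}\times\mathcal{U}'\times\mathcal{U}''$. Intersecting a cone with a linear subspace does not increase its codimension, which thus remains at most $8D$. In the sum (\ref{left}) the middle factor now vanishes unless $q\in A_8$ and $r\in A_9$, and then the first factor vanishes unless $p\in A_7$. After relabelling, the equations become
\begin{equation}
\sum_{p,q,r=1}^{2k^2}x^\alpha_{pq}\,y^\beta_{qr}\,z^\gamma_{rp}=0,\qquad1\le\alpha,\beta,\gamma\le k^2,
\label{trace}
\end{equation}
in independent variables. Here $\alpha,\beta,\gamma$ number the elements of $A_1\times A_2$, $A_3\times A_6$ and $A_4\times A_5$.

To find the codimension of (\ref{trace}) we use quadratic weights, as in Strassen's degeneration of matrix multiplication \cite{St}. Give $x^\alpha_{pq}$, $y^\beta_{qr}$ and $z^\gamma_{rp}$ the weights
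$$
p^2-2\alpha(p+q),\qquad q^2-2\beta(q+r),\qquad r^2-2\gamma(r+p).
$$
Up to a constant depending only on the equation, the weight of a monomial in (\ref{trace}) is
$$
(p-\alpha-\gamma)^2+(q-\alpha-\beta)^2+(r-\beta-\gamma)^2.
$$
So the equation $(\alpha,\beta,\gamma)$ has a unique monomial of least weight,
$$
x^\alpha_{\alpha+\gamma,\,\alpha+\beta}\ y^\beta_{\alpha+\beta,\,\beta+\gamma}\ z^\gamma_{\beta+\gamma,\,\alpha+\gamma}.
$$
Each of its three factors determines $(\alpha,\beta,\gamma)$. Rescaling the variables according to their weights therefore degenerates (\ref{trace}) to $k^6$ monomials in disjoint sets of variables, whose zero set has codimension $k^6$. By semicontinuity, the codimension of (\ref{trace}) is at least $k^6>8D$. This is a contradiction. The reflected argument, with (\ref{right}) and $\tilde\tau$, excludes (\ref{A2}).

Thus Proposition 1 applies to $E$. Combining it with (\ref{T}), (\ref{E0}) and (\ref{E}), we get
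$$
\dim\cX\le\frac{n^4}4+(16Jk+4w)\,n^3+O(n^3).
$$
By (\ref{param}), both $Jk$ and $w$ are $O(n^{4/5})$. Together with (\ref{lower}) this proves our main result.

\begin{prop}
There is an absolute constant $C$ such that the variety $\cR_n$ of all solutions to the constant Yang--Baxter equation \textup{(\ref{YB})} on $\CC^n$ satisfies
$$
n^2\Bigl\lfloor\frac{n^2}4\Bigr\rfloor\ \le\ \dim\cR_n\ \le\ \frac{n^4}4+Cn^{19/5}.
$$
\end{prop}

\noindent
Changes of basis and rescalings of $R$ account for at most $n^2$ parameters. Hence the maximal number of essential parameters in a family of solutions is also $n^4/4+O(n^{19/5})$.

\section{Conclusion}

The reduction to patterns was possible because the six factors of the Yang--Baxter equation carry six different pairs of external indices. Once a few slices are fixed, the corresponding blocks vary almost independently, and cancellation between the two sides does not affect the leading term of the dimension.

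Three questions are not settled here:\\
(i) the dimension of the open set of invertible solutions, for which Proposition 2 gives an upper bound, while the matrices $R\in1+\mathcal{A}\oo\mathcal{A}$, with $\mathcal{A}$ the commutative algebra of Sec.~2, give the lower bound $\lfloor n^2/4\rfloor^2$;\\
(ii) the true order of the error term;\\
(iii) the description of the largest components, which has to take into account that the two different patterns of Sec.~2 both reach the density $1/4$.

\end{document}
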